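\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The maximal number of solutions to $x\pm y=az$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a\ge2$ be an integer. We prove that, for each choice of signs, the largest number of solutions to $x\pm y=\pm az$ in a set of $n$ integers is $\big(\frac{a+2}{5a-2}+o(1)\big)n^2$. The only exception is $x-y=\pm3z$, where the constant is $47/122$. In particular the constant for $x+y=3z$ is $5/13$. This confirms the conjectures of Ran\dj elovi\'c, Shao, Xu, Zhang and Zhou, and shows that for these equations the supremum in their structure theorem is attained at the modulus $a$. For an arbitrary equation in three variables we prove the structure theorem with an effective rate of convergence.
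\end{abstract}

\maketitle

\section{Introduction}

We study how many solutions a fixed linear equation can have in a set of integers of given size. For nonzero integers $a_1,a_2,a_3$ with $\gcd(a_1,a_2,a_3)=1$ and a finite set $S\subset\Z$, put
\[
T(S)=\#\{(x_1,x_2,x_3)\in S^3:a_1x_1+a_2x_2+a_3x_3=0\},\qquad
\gamma_{a_1,a_2,a_3}=\limsup_{|S|\to\infty}\frac{T(S)}{|S|^2}.
\]
Classical rearrangement inequalities give $\gamma_{1,1,\pm1}=3/4$ (see \cite{HLP,Lev}). Green and Sisask \cite{GS} proved $\gamma_{1,1,-2}=1/2$. Lev and Pinchasi \cite{LP} proved $\gamma_{1,-1,-2}=1/2$, and asked for the answer for $x\pm y=\lambda z$ with any fixed $\lambda$. Aaronson \cite{Aa} showed that $1/12$ is the optimal lower bound valid for all triples, and Korsky \cite{Ko} proved $\gamma_{1,2,-3}\le47/122$.

The closest earlier work is that of Ran\dj elovi\'c, Shao, Xu, Zhang and Zhou \cite{R}. They proved that $5/13\le\gamma_{1,1,-3}<1/2$ and that $\gamma_{1,1,a}=1/5+O(\log\log a/\log a)$. They also conjectured the following, which is our first result.

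\begin{theorem}\label{thm:3}
We have $\gamma_{1,1,\pm3}=5/13$ and $\gamma_{1,-1,\pm3}=47/122$.
\end{theorem}

To state the general results we recall the finite optimization problems of \cite{R}.

\begin{definition}
For $u,v,w\ge0$ let $G(u,v,w)$ be the area of
\[
\{(s,t)\in\R^2:|s|\le u/2,\ |t|\le v/2,\ |s+t|\le w/2\}.
\]
Let $\gamma_{a_1,a_2,a_3}(q)$ be the maximum, over $g:\Z/q\Z\to[0,1]$ with $\sum_rg(r)=1$, of
\begin{equation}\label{eq:gq}
\frac1{|a_1a_2a_3|}\sum_{a_1r_1+a_2r_2+a_3r_3\equiv0\ (q)}G\big(|a_1|g(r_1),|a_2|g(r_2),|a_3|g(r_3)\big).
\end{equation}
\end{definition}

By \cite[Lemma 1.5]{R}, \eqref{eq:gq} is the limit of $T(S)/|S|^2$ for the sets $S=\{n:|n|\le g(n)L\}$ as $L\to\infty$. The main theorem of \cite{R} is that
\begin{equation}\label{eq:sup}
\gamma_{a_1,a_2,a_3}=\sup_q\gamma_{a_1,a_2,a_3}(q),
\end{equation}
where $q$ may be restricted to the powers of $|a_1a_2a_3|$. It does not say whether the supremum is attained, or how large $q$ needs to be. Our main result settles this for the equations $x\pm y=\pm az$, and so answers the question of Lev and Pinchasi asymptotically for every integer $\lambda$.

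\begin{theorem}\label{thm:main}
Let $a\ge2$ be an integer. For every choice of signs, $\gamma_{1,\pm1,\pm a}=\gamma_{1,\pm1,\pm a}(a)$. Apart from the case $\gamma_{1,-1,\pm3}=47/122$, the value is
\[
\gamma_{1,\pm1,\pm a}=\frac{a+2}{5a-2}.
\]
\end{theorem}

The constant $\frac{a+2}{5a-2}$ comes from the sets $\{n:|n|\le2L\}\cup\{an:|n|\le3L\}$.

For general coefficients we obtain a quantitative form of \eqref{eq:sup}. Unlike the argument in \cite{R}, the proof does not use the arithmetic regularity lemma.

\begin{theorem}\label{thm:rate}
Let $D=|a_1a_2a_3|$. There is an effectively computable $C=C(a_1,a_2,a_3)$ such that
\[
\sum_{k\ge1}\big(\gamma_{a_1,a_2,a_3}-\gamma_{a_1,a_2,a_3}(D^k)\big)\le C.
\]
In particular $0\le\gamma_{a_1,a_2,a_3}-\gamma_{a_1,a_2,a_3}(D^k)\le C/k$ for all $k\ge1$.
\end{theorem}

We do not know whether the supremum in \eqref{eq:sup} is attained for every triple.

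\subsection*{Organization of the paper}
Section \ref{sec:model} rewrites the optimization problem in integral form. In Section \ref{sec:main} we test the Lagrange condition of a maximizer in two ways: at its highest point, and against a truncation of the maximizer itself. This proves Theorem \ref{thm:main} for $a\ne3$. For $a=3$ the resulting inequality is very nearly sharp. Section \ref{sec:near} turns this into information on the maximizer, and Section \ref{sec:3} uses that information to prove Theorem \ref{thm:3}. Theorem \ref{thm:rate} is proved in Section \ref{sec:rate}, which depends only on Section \ref{sec:model}. Two elementary inequalities are checked in the Appendix.

\section{The optimization problem}\label{sec:model}

Write $t_+=\max(t,0)$. For $d,w\ge0$ put
\[
h(d,w)=\tfrac12d^2-\tfrac12(d-w)_+^2=\max_{0\le s\le w}\big(sd-\tfrac12s^2\big).
\]
Computing the area gives $2G(u,v,w)=h(u+v,w)-h(|u-v|,w)$. The function $G$ is symmetric, nondecreasing, homogeneous of degree two and continuously differentiable, and $G\le uv$. Its partial derivatives $G_i$ satisfy
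\begin{equation}\label{eq:G1}
2G_1=\min\{(v+w-u)_+,2v,2w\},
\end{equation}
\begin{equation}\label{eq:G12}
G_1+G_2=\min(u+v,w),\qquad G_2-G_1=\min(u-v,w)\quad\text{if }u\ge v.
\end{equation}

Let $K=\varprojlim\Z/D^k\Z$, with a Haar measure $|\cdot|$. All periods below are powers of $D$. For periodic $f_1,f_2,f_3:K\to[0,\infty)$ let
\[
J(f_1,f_2,f_3)=\iint G\big(f_1(s),f_2(t),f_3(-s-t)\big)\,ds\,dt.
\]
We use two known inequalities. The first is \cite[Lemma 2 and Corollary 2]{LP}, and the second is \cite[Lemma 3.1]{R} with all coefficients equal to $1$.

\begin{lemma}\label{lem:known}
\textup{(i)} For finite $A_1,A_2,A_3\subset\Z$, the number of solutions to $x_1+x_2+x_3=0$ with $x_i\in A_i$ is at most $G(|A_1|,|A_2|,|A_3|)+1/4$.

\textup{(ii)} We have $J(f_1,f_2,f_3)\le G(\int f_1,\int f_2,\int f_3)$.
\end{lemma}

Define $f^{(a_i)}(a_ix)=|a_i|f(x)$, and $f^{(a_i)}=0$ off $a_iK$. Put
\[
T(f)=J(f^{(a_1)},f^{(a_2)},f^{(a_3)}).
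\]
As the $a_i$ have no common factor, the map $(x_1,x_2,x_3)\mapsto(a_1x_1,a_2x_2)$ identifies the solutions in $K^3$ with a subgroup of index $D$ in $K^2$, and this group surjects onto the $q^2$ solutions modulo $q$. So when $|K|=1$, the quantity \eqref{eq:gq} equals $T(qg)$. Therefore
\[
\gamma_{a_1,a_2,a_3}(q)=\max\Big\{T(f)\Big/\Big(\int f\Big)^2:\ f\ge0\text{ is nonzero and has period }q\Big\}.
\]
This ratio does not change if $f$ or the Haar measure is multiplied by a constant.

\section{Proof of Theorem \ref{thm:main} for $a\neq3$}\label{sec:main}

Let $a\ge2$ and $b=a/2$. Write the equation as $x+\tau y=cz$, with $\tau=\pm1$ and $c=\pm a$. For the lower bound take $q=a$, $g(0)=\frac{3a}{5a-2}$, and $g(r)=\frac2{5a-2}$ for $r\ne0$. Then \eqref{eq:gq} equals
\begin{equation}\label{eq:lower}
\frac{9a^2+5a^2(a-1)+4a(a-1)}{a(5a-2)^2}=\frac{a+2}{5a-2}.
\end{equation}
By \eqref{eq:sup}, or by Theorem \ref{thm:rate}, it remains to bound $\gamma=\gamma_{1,\tau,-c}(q)$ when $q$ is a power of $a$.

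\subsection{The Lagrange condition}
Let $f$ be a maximizer of period $q$. Write $f_x=f(x)$, $\mu(U)=\int_Uf$, $N=\mu(K)$ and $\delta=(1-2\gamma)N$. Give the set of solutions $(x,y,z)\in K^3$ the measure $d\nu=a^{-1}dx\,dz=a^{-1}dy\,dz$. Then
\[
T(f)=\int G(f_x,f_y,af_z)\,d\nu .
\]
The gradient of $T$ at $f$ is $\Psi=\Psi_{12}+\Psi_3$, where
\begin{align*}
\Psi_{12}(y)&=\frac1a\int\big[G_1(f_y,f_{cz-\tau y},af_z)+G_1(f_y,f_{\tau cz-\tau y},af_z)\big]\,dz,\\
\Psi_3(z)&=\int G_3(f_x,f_{\tau(cz-x)},af_z)\,dx.
\end{align*}
These functions have period $q$, so maximality gives the pointwise identity
\begin{equation}\label{eq:EL}
\Psi(y)=2\gamma N=N-\delta\qquad\text{whenever }f_y>0.
\end{equation}
By \eqref{eq:G1} we also have
\begin{equation}\label{eq:class}
\Psi_{12}(y)\le2\mu(-\tau y+aK).
\end{equation}

Scale $f$ so that $\max f=b$. If $f_y\ge1$, then \eqref{eq:G1} shows that
\begin{equation}\label{eq:high}
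\Psi_3(y)=0,\qquad 2G_1(f_y,f_x,af_z)\le\big(f_x+a\min(f_z,1)-f_y\big)_+\quad\text{for all }x,z.
\end{equation}
Identify $K$, as a measure space, with $[0,|K|]$ so that $f$ becomes a nonincreasing function $f^*$. Write $x\prec z$ for the induced order. For $0\le\sigma\le|K|/a$ put
\[
F(\sigma)=\int_0^\sigma(f^*-b)+\int_0^{a\sigma}\min(f^*,1).
\]

\begin{lemma}\label{lem:top}
We have $N-\delta\le\max F$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:EL} and \eqref{eq:high} at a point $y$ with $f_y=b$. In each of the two terms of $\Psi_{12}(y)$, the map $z\mapsto x$ is injective and divides measure by $a$. Suppose the upper bound in \eqref{eq:high} is positive on a set of $z$ of measure $a\sigma$. The corresponding $x$ then form a set of measure $\sigma$, so the term is at most $F(\sigma)/2$.
\end{proof}

The least maximizer of $F$ is positive. Rescale the Haar measure so that it equals $1$. Let $X,Z,Y\subset K$ correspond to $[0,1]$, $(1,a)$, $[0,a)$ respectively. Then $f>0$ on $Y$, since otherwise $F$ would be nonincreasing just to the left of $1$. Define
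\[
\omega=1\text{ on }X,\qquad\omega=\min(f,1)\text{ on }Z,\qquad\omega=0\text{ off }Y,
\]
and
\[
v=\int_Z\omega,\quad P=1+v,\quad Q=\int_Z\omega^2,
\]
\[
E=\int_X(b-f),\quad E_1=\int_X(1-f)_+,\quad R=\int_{K\setminus X}(f-\omega).
\]
We have $N=b-E+v+R$, so Lemma \ref{lem:top} says that
\begin{equation}\label{eq:first}
N-\delta\le P-E-E_1,\qquad\text{and hence}\qquad\delta\ge b-1+R.
\end{equation}

Next we test \eqref{eq:EL} against $\omega$. For $x\prec z$ let
\[
k(x,z)=\Big(b-\frac1b\Big)f_z\omega_z-\frac1b(b\omega_z-\omega_x)_+(bf_z-f_x)_+,
\]
and put
\[
\cF=\frac12\int|\omega_x-\omega_y|\min(|f_x-f_y|,af_z)\,d\nu.
\]

\begin{lemma}\label{lem:weight}
We have $\delta P\ge\iint_{x\prec z}k(x,z)\,dx\,dz+\cF$.
\end{lemma}
\begin{proof}
By \eqref{eq:EL},
\[
(N-\delta)P=\int(\omega_xG_1+\omega_yG_2+2b\omega_zG_3)\,d\nu,
\]
where the derivatives are taken at $(f_x,f_y,af_z)$. Fix a solution, and put $\alpha_x=b\omega_z-\omega_x$ and $p_x=bf_z-f_x$, and likewise for $y$. Let
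\[
s=\min(f_x+f_y,af_z)=2bf_z-(p_x+p_y)_+ .
\]
Then $G_1+G_2=s$ and $2G_3\le f_x+f_y-s$. The functions $\omega$ and $f$ are similarly ordered. So by \eqref{eq:G12}, the integrand above plus $\frac12|\omega_x-\omega_y|\min(|f_x-f_y|,af_z)$ is at most
\[
b\omega_z(f_x+f_y)-\tfrac12(\alpha_x+\alpha_y)s
=b\omega_z(f_x+f_y)-bf_z(\alpha_x+\alpha_y)+\tfrac12(\alpha_x+\alpha_y)(p_x+p_y)_+ .
\]
By Chebyshev's sum inequality, the last term is at most $(\alpha_x)_+(p_x)_++(\alpha_y)_+(p_y)_+$. Hence the whole expression is at most $b\phi(x,z)+b\phi(y,z)$, where
\[
\phi(x,z)=\omega_zf_x+\omega_xf_z-b\omega_zf_z+\tfrac1b(b\omega_z-\omega_x)_+(bf_z-f_x)_+ .
\]
Integrating gives $(N-\delta)P+\cF\le\iint\phi$. For $x\prec z$, expanding shows that $\phi(z,x)=\omega_zf_z/b$. Thus $\phi(x,z)+\phi(z,x)=\omega_zf_x+\omega_xf_z-k(x,z)$, and so $\iint\phi=NP-\iint_{x\prec z}k$.
\end{proof}

\subsection{The main inequality}
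Put $k_0(t,t')=(b-\frac1b)t'^2-\frac1b(bt'-t)_+^2$ and
\[
\cI=\Big(b-\frac1b\Big)Q+\iint_{x,z\in Z,\ x\prec z}k_0(\omega_x,\omega_z)\,dx\,dz .
\]

\begin{proposition}\label{prop:key}
If $\eta>\frac1{2\gamma}-1$, then $b-1+R\le\delta\le\eta(P-E)$ and
\[
\eta P^2>b-1+\cI+\cF+E\Big(\eta P-\Big(1-\frac1b\Big)(1+Q)\Big).
\]
\end{proposition}
\begin{proof}
We bound $k(x,z)$ from below. It vanishes for $z\notin Y$. When $\omega_x=\omega_z=1$,
\begin{equation}\label{eq:k11}
k=(1-\tfrac1b)\big(f_x+f_z-(f_x-bf_z)_+\big)\ge(1-\tfrac1b)\big(f_x+f_z-b(1-f_z)_+\big).
\end{equation}
So the pairs $x,z\in X$ contribute at least $(1-\frac1b)(b-E)-(b-1)E_1$.

For $x\in X$ and $z\in Z$ we claim that
\[
k\ge(b-\tfrac1b)\omega_z^2-(1-\tfrac1b)(b-f_x)\omega_z^2 .
\]
If $f_z>1$ this follows from \eqref{eq:k11}. If $f_z\le1$ it follows from $(b\omega_z-1)_+\le(b-1)\omega_z$ and $(b\omega_z-f_x)_+\le(b-f_x)\omega_z$.

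For $x,z\in Z$ we have $k\ge k_0(\omega_x,\omega_z)$. This follows from \eqref{eq:k11} if $f_z>1$, and from $f_x\ge\omega_x$ otherwise. Lemma \ref{lem:weight} now gives
\[
\delta P\ge b-1+\cI+\cF-(1-\tfrac1b)(1+Q)E-(b-1)E_1 .
\]
By \eqref{eq:first} and the hypothesis, $b-1+R\le\delta<\eta(N-\delta)\le\eta(P-E-E_1)$. Hence $\eta P\ge b-1$ and $\eta P^2>\delta P+\eta PE+(b-1)E_1$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $a\ne3$]
For $a=2$, \eqref{eq:first} gives $\delta\ge0$, that is, $\gamma\le1/2$.

Let $a\ge4$ and suppose that $\gamma>\frac{a+2}{5a-2}$. Then Proposition \ref{prop:key} applies with $\eta=\frac{3(b-1)}{2(b+1)}$. As $b\ge2$ we have $\eta\ge1-1/b$. Also $Q\le v$, so the coefficient of $E$ is nonnegative. Thus $\eta P^2>b-1+\cI$.

On the other hand $k_0(t,t')\ge2tt'-(t^2+t'^2)/b$ and $|Z|=2b-1$. By Cauchy--Schwarz,
\[
\cI\ge v^2+(b-2)Q\ge\frac{3(b-1)}{2b-1}v^2 .
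\]
Using Cauchy--Schwarz once more,
\[
b-1+\cI\ge\frac{(b-1)(1+v)^2}{1+(2b-1)/3}=\eta P^2,
\]
which is a contradiction.
\end{proof}

\section{Near-equality when $a=3$}\label{sec:near}

Now let $a=3$, so that $K=\Z_3$, $b=3/2$ and $|Z|=2$. Put
\[
c_0=\frac38+\frac5{8\sqrt3}=0.7358439\ldots,\qquad\cS=\cI-c_0v^2 .
\]
The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:kernel}
We have $\cS\ge\frac17\iint_{Z^2}(\omega_x-\sqrt3\,\omega_z)_+^2\,dx\,dz$ and $Q\le2\cS+0.672v^2$.
\end{lemma}

By Jensen's inequality, if $\omega$ has averages $t$ and $t'$ on sets $U,U'\subset Z$, then
\begin{equation}\label{eq:jensen}
\cS\ge\tfrac17|U||U'|(t-\sqrt3\,t')_+^2 .
\end{equation}
Note that the average of $\omega$ on $Z$ is $v/2$.

\begin{lemma}\label{lem:stab}
\textup{(i)} If $\gamma>5/13$, then $2/3\le v\le0.811$, $E\le0.145$ and $\cS\le0.0072$.

\textup{(ii)} If $\gamma>47/122$, then $0.678\le v\le0.713$, $R\le0.011$, $E\le0.008$ and
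\[
\cS+\cF+0.06E\le0.00047 .
\]
\end{lemma}
\begin{proof}
Take $\eta=3/10$ in (i) and $\eta=14/47$ in (ii). Proposition \ref{prop:key} and Lemma \ref{lem:kernel} give
\begin{equation}\label{eq:stab}
\tfrac12+R\le\eta(1+v-E),\qquad(1-\tfrac23E)\cS+\cF+\beta E\le\Lambda,
\end{equation}
where $\beta=\eta(1+v)-\frac13-0.224v^2$ and $\Lambda=\eta(1+v)^2-\frac12-c_0v^2$. We have $0\le E\le3/2$ and
\[
\tfrac32\beta-\Lambda=\tfrac\eta2(1-v)+(c_0-0.336-\eta)v^2\ge\tfrac\eta2(1-v+0.6v^2)>0 .
\]
If $\beta<0$, this would give $\beta E\ge\frac32\beta>\Lambda$, contrary to \eqref{eq:stab}. So $\beta\ge0$, and hence $\Lambda\ge0$.

In (i), solving $\Lambda\ge0$ gives $v\le0.811$, and $\Lambda\le0.0065$ for all $v$. The first inequality in \eqref{eq:stab} gives $E\le v-2/3$, and the second then bounds $\cS$.

In (ii), $\Lambda\ge0$ gives $v\le0.713$, and $\Lambda\le0.000461$ for all $v$. The first inequality in \eqref{eq:stab} gives $v\ge19/28$ and $R\le0.011$. In this range $\beta\ge0.06$. So $E\le0.008$ and $1-\frac23E\ge0.99$, which proves the last bound.
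\end{proof}

In both cases $f\ge v/2$ on $X$ and $f\le v/2$ off $Y$.

\section{Computation of $\gamma_{1,1,3}$ and $\gamma_{1,-1,3}$}\label{sec:3}

Let $\gamma_0=5/13$ if $\tau=1$, and $\gamma_0=47/122$ if $\tau=-1$. By \cite[Theorem 1.7]{R} we have $\gamma_{1,\tau,\pm3}(3)=\gamma_0$. So Theorem \ref{thm:3}, and with it the remaining case of Theorem \ref{thm:main}, follows if no power of $3$ does better.

Suppose otherwise. Let $q$ be the least power of $3$ with $\gamma>\gamma_0$, and let $f$ be as above. The function $x\mapsto f(3x)$ has period $q/3$, so
\begin{equation}\label{eq:min}
T_0:=T(f1_{3K})\le\gamma_0\,\mu(3K)^2 .
\end{equation}
In particular $f$ is positive at some unit of $\Z_3$.

\subsection{Evaluating $\gamma_{1,1,\pm3}$}
Here $\tau=1$.

\begin{lemma}\label{lem:zero}
We have $\mu(3K)\ge\frac5{13}N$.
\end{lemma}
\begin{proof}
By \eqref{eq:EL}, \eqref{eq:class} and \eqref{eq:high}, it suffices to show that $f$ attains its maximum on $3K$. Put
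\[
M(t)=\int\min(f,t),\qquad\Phi_r=\int_{r+3K}(f-1)_+,\qquad\Phi=\Phi_0+\Phi_1+\Phi_2,
\]
and let $\ell=M(1)-(N-\delta)=\delta-\Phi$. We have $\Phi\ge\frac12-E$ and $\delta\le0.3(1+v-E)$. So Lemma \ref{lem:stab}(i) gives $\frac32\delta-\Phi<0.4$.

Apply \eqref{eq:jensen} with $U=Z$ and $U'=\{z\in Z:\omega_z<1/6\}$. This gives
\[
0.0072\ge\tfrac67|U'|(0.192-t')^2\ge\tfrac67\cdot0.1\cdot|U'|(\tfrac16-t').
\]
Hence $M(1/6)\ge\frac12-0.084$, and therefore
\begin{equation}\label{eq:M}
M(1/6)>\tfrac32\delta-\Phi\ge\ell .
\end{equation}

If $f_y=\frac32-\xi\ge1$, then \eqref{eq:EL} and \eqref{eq:high} give
\begin{equation}\label{eq:xi}
N-\delta\le\frac13\int\big(f_{cz-y}+3\min(f_z,1)-f_y\big)_+dz\le\Phi_{-y}+M(1)-M\big(\tfrac16-\tfrac\xi3\big).
\end{equation}
Suppose that $f_y=3/2$ for a unit $y$, and let $\frac32-\xi$ now be the maximum of $f$ on $-y+3K$. The first inequality of \eqref{eq:xi} at $y$ gives $M(\xi/3)\le\ell$, so $\xi<1/2$ by \eqref{eq:M}. Apply \eqref{eq:xi} at $y$ and at a highest point of $-y+3K$. As $M$ is subadditive, we get
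\[
\Phi\ge M(\tfrac16)+M(\tfrac16-\tfrac\xi3)-2\ell\ge2M(\tfrac16)-3\ell .
\]
This says that $M(1/6)\le\frac32\delta-\Phi$, contrary to \eqref{eq:M}.
\end{proof}

We now split into classes modulo $3$ and $9$, as Lev and Pinchasi \cite{LP} do modulo $2$ and $4$; see also \cite[Section 2]{R}. We need the following inequality, proved in the Appendix.

\begin{lemma}\label{lem:lambda}
For $0\le\lambda\le1$ and $p,p',n\ge0$,
\[
G(p,p',n)\le\lambda^2pp'+\tfrac12(1-\lambda)\big[n(p+p')-h(|p-p'|,n)\big].
\]
\end{lemma}

Rescale $f$ so that $\mu(3K)=1$. Let $p_i=\mu(3i+9K)$ for $i\in\Z/3\Z$. For $j=1,2$ let
\[
n_j=\mu\{z:cz\equiv3j\ (\mathrm{mod}\ 9)\},\qquad d_j=p_0-p_j .
\]
Put $w=n_1+n_2>0$ and $m=|n_1-n_2|$. Lemma \ref{lem:zero} gives $w\le8/5$. The bound $G(f_x,f_y,3f_z)\le f_xf_y$ gives $\frac5{13}(1+w)^2<1+w^2/2$, and therefore $w<1$. The same bound gives
\begin{equation}\label{eq:Pi}
T_0\le\Pi:=p_0^2+2p_1p_2=\tfrac13+\tfrac13(4d_1d_2-d_1^2-d_2^2).
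\end{equation}
Using Lemma \ref{lem:known}(ii) for the solutions with $x,y\in3K$ and $z\notin3K$, we obtain
\begin{equation}\label{eq:split}
\tfrac5{13}(1+w)^2<T(f)\le T_0+\sum_{j=1,2}\sum_iG(p_i,p_{j-i},n_j)+2n_1n_2 .
\end{equation}

\subsection*{Case 1: $w\ge0.08$}
Let $\lambda=3w/4\in[0.06,0.75]$ and $\cH=\sum_jh(|d_j|,n_j)$. By Lemma \ref{lem:lambda} and \eqref{eq:Pi}, the double sum in \eqref{eq:split} is at most $\lambda^2(1-T_0)+(1-\lambda)(w-\cH)$. Rearranging,
\begin{equation}\label{eq:case1}
0<(1-\lambda^2)(T_0-\tfrac13)-(1-\lambda)\cH-\tfrac12m^2-\tfrac2{39}(1-3\lambda)^2 .
\end{equation}
So we may write $T_0-\frac13=\frac23d^2$ with $d>0$, and $d^2\le1/13$ by \eqref{eq:min}.

By \eqref{eq:Pi}, $\Pi-\frac13$ is at most each of $\frac16(d_1+d_2)^2$, $d_1^2$ and $d_2^2$. Hence $|d_1|+|d_2|\ge2d$ and $|d_j|\ge(1-\kappa)d$, where $\kappa=1-\sqrt{2/3}$. It follows that $\sum_jn_j|d_j|\ge d(w-\kappa m)$.

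Put $\theta=\min(1,2d/w)$ and $\psi(s)=1-(1-s)_+^2$. Taking $s=\theta n_j$ in the definition of $h$ gives
\[
\cH\ge\theta d(w-\kappa m)-\tfrac14\theta^2(w^2+m^2)\ge d^2\Big(\psi\Big(\frac w{2d}\Big)-\kappa^2\Big)-\tfrac12m^2 .
\]
We have $w/(2d)\ge2.4\lambda$, $\kappa^2<0.034$ and $\frac2{39}\ge\frac23d^2$. So \eqref{eq:case1} implies
\[
(1-\lambda)\big(\psi(2.4\lambda)-0.034\big)-4\lambda+\tfrac{20}3\lambda^2<0 .
\]
For $\lambda\le5/12$, comparing coefficients shows that the left side is at least
\[
(\lambda-0.06)(5.76\lambda^2-3.56\lambda+0.62).
\]
For $\lambda\ge5/12$ it equals $\frac{20}3\lambda^2-4.966\lambda+0.966$. Both quadratics have negative discriminant, so we have a contradiction.

\subsection*{Case 2: $w<0.08$}
By the symmetry $x\mapsto-x$ we may assume that $s:=|d_1|\le|d_2|$. Put $e=d_2-2d_1$, so that
\[
\Pi=\tfrac13+s^2-\tfrac13e^2,\qquad(p_0,p_1,p_2)=\big(\tfrac13+d_1+\tfrac e3,\ \tfrac13+\tfrac e3,\ \tfrac13-d_1-\tfrac{2e}3\big).
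\]
Since $G(p,p',n)\le n\min(p,p')$, the double sum in \eqref{eq:split} is at most $w(1-s)$. Thus
\[
0\le\tfrac5{13}-T_0<w\big(\tfrac3{13}+\tfrac3{26}w-s\big)\le w(0.24-s).
\]
So $s<0.24$, and
\begin{equation}\label{eq:case2}
0\le\Pi-T_0+\tfrac13e^2\le s^2-\tfrac2{39}+0.08(0.24-s)\le0.0064 .
\end{equation}
The quadratic in $s$ is negative on $[0,0.22]$. Hence $s>0.22$, and also $|e|<0.14$.

Let $i=1$ if $d_1>0$, and $i=0$ if $d_1<0$. Then $p_i>0$ and $p_{-i}\le\frac13-0.22+\frac23|e|$. Let $\zeta$ be a highest point of $f$ on $3i+9K$, and put
\[
t=3f_\zeta,\qquad r=\int_{3K}G_3(f_x,f_{c\zeta-x},t)\,dx .
\]
By \eqref{eq:G1} we have $\Psi_3(\zeta)\le r+w$. Treating $z\in3K$ and $z\notin3K$ separately, we also have $\Psi_{12}(\zeta)\le2p_{-i}+2w$. So \eqref{eq:EL} gives $r\ge\frac{10}{13}(1+w)-2p_{-i}-3w$, and therefore $r+\frac43|e|\ge0.36$.

We claim that $\Pi-T_0\ge r^2/9$. The difference $\Pi-T_0$ is the integral $dx\,dy$ of $f_xf_y-G(f_x,f_y,3f_z)\ge0$ over the solutions in $(3K)^3$. The integrand of $r$ is the length of the interval
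\[
I_x=\{u\in\R:|u|\le f_x/2,\ |t/2-u|\le f_{c\zeta-x}/2\}.
\]
Let $x,x'\in3K$ be congruent modulo $27$, and let $y=c\zeta-x'$. Then $x+y=cz$ with $z\equiv\zeta\pmod9$, so $3f_z\le t$. If $u\in I_x$, $u'\in I_{x'}$ and $u>u'$, then the points $\pm(u,t/2-u')$ lie in the centered $f_x\times f_y$ rectangle but outside the region defining $G(f_x,f_y,t)$. Hence
\[
f_xf_y-G(f_x,f_y,3f_z)\ge2\,\mathrm{area}\{(u,u')\in I_x\times I_{x'}:u>u'\}.
\]
Integrating and symmetrizing gives $\Pi-T_0\ge\iint_{x\equiv x'\,(27)}|I_x||I_{x'}|$. There are nine classes modulo $27$ in $3K$, so the claim follows by Cauchy--Schwarz.

By Cauchy--Schwarz again,
\[
\Pi-T_0+\tfrac13e^2\ge\tfrac19r^2+\tfrac13e^2\ge\frac{0.36^2}{9+16/3}>0.009,
\]
contrary to \eqref{eq:case2}. This proves that $\gamma_{1,1,\pm3}=5/13$.

\subsection{Evaluating $\gamma_{1,-1,\pm3}$}
Now $\tau=-1$. We return to the normalization of Section \ref{sec:main} and use Lemma \ref{lem:stab}(ii) throughout. Put $V=cY$ and $\rho(t)=|X\cap(X+t)|$, so that $|V|=\int\rho=1$.

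\subsection*{Step 1: $X$ is almost invariant under $V$}
We show that $\theta:=\int_V(1-\rho)\le0.03$. The solutions with $z\in Y$, $y\in X$, $x\notin X$ have $\nu$-measure $\theta$. Let
\[
X_-=\{y\in X:f_y<1.13\},\quad Z_+=\{x\in Z:\omega_x>0.92\},\quad Z_-=\{z\in Z:\omega_z<0.07\}.
\]
Then $|X_-|\le E/0.37$. Comparing $Z_\pm$ with $Z$ in \eqref{eq:jensen} gives $|Z_+|\le38.3\,\cS$ and $|Z_-|\le74\,\cS$. If one of these solutions has $y\notin X_-$, $x\notin Z_+$ and $z\notin Z_-$, then
\[
|\omega_x-\omega_y|\min(|f_x-f_y|,3f_z)\ge0.08\cdot0.21>1/60 .
\]
The same holds with the roles of $x$ and $y$ exchanged. Therefore
\[
\theta\le60\cF+|X_-|+|Z_+|+\tfrac13|Z_-|\le63(\cS+\cF+0.06E)\le0.03 .
\]

\subsection*{Step 2: $X$ is close to a coset}
This is a standard argument, in the spirit of Fournier \cite{Fo}. We have $\int_{K\setminus V}\rho=\theta$, and so $\int\rho(1-\rho)\le2\theta$. The function $1-\rho$ is even and subadditive, so
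\[
1-\rho(t)\le\big(1-\rho(x-y)\big)+\big(1-\rho(x+t-y)\big).
\]
Integrating over $x\in X\cap(X-t)$ and $y\in X$ gives $\rho(t)(1-\rho(t))\le4\theta\le0.12$. So $\rho$ takes no value in $[0.14,0.86]$. By subadditivity, $H=\{\rho\ge0.86\}$ is a closed subgroup.

Both $|H\setminus V|$ and $|V\setminus H|$ are at most $\theta/0.86\le0.035$. In particular $0.965\le|H|\le1.035$. Summing over the cosets $B$ of $H$,
\[
\sum_B|X\cap B|^2=\int_H\rho\ge1-\theta-0.14\cdot0.035\ge0.965 .
\]
Hence one coset $B$ has $|X\setminus B|\le0.02$. It satisfies $\mu(B)\ge1.47-E\ge1.46$, while $N\le2.23$.

\subsection*{Step 3: $H=3K$}
As $|K|\ge3$, we have $H=3H'$ for an open subgroup $H'$. Both $|H'\setminus Y|$ and $|Y\setminus H'|$ are at most $0.105$. So $B\subset H'$, and
\[
\mu_0:=\mu(K\setminus H')\le\tfrac32\cdot0.105+R\le0.17 .
\]
Suppose that $H'\subset3K$, and take a unit $z$ with $f_z>0$. By \eqref{eq:class}, $\Psi_{12}(z)\le2\mu_0$. By \eqref{eq:G1},
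\[
\Psi_3(z)\le\sum_C\min\big(\mu(C),\mu(C-cz)\big),
\]
where $C$ runs over the cosets of $H$. Translation by $cz$ permutes the cosets inside $3K$ in a single cycle. This cycle contains $B$, and also a coset in $H'$ of mass at most $\frac12(N-\mu(B)-\mu_0)$. Around a cycle, the sum of the minima of neighbors is at most the total, minus the largest entry, plus the smallest. Hence
\[
\Psi(z)\le\tfrac32\big(N-\mu(B)+\mu_0\big)\le1.41 .
\]
But $\Psi(z)=N-\delta\ge\frac{47}{14}\delta\ge\frac{47}{28}$, a contradiction. So $H'=K$, and $B$ is a class modulo $3$.

\subsection*{Step 4: equidistribution modulo $9$}
Let $B_1,B_2$ be the other two classes modulo $3$, with $\mu(B_1)\ge\mu(B_2)$. Then $B_2$ is the lightest of the three. We claim that any classes $C,C'$ modulo $9$ lying in one class modulo $3$ satisfy
\begin{equation}\label{eq:equi}
\mu(C)-\mu(C')\le\mu(B_2).
\end{equation}
Inside $B_2$ this is trivial. For the other classes, note that
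\[
|K\setminus(B\cup Z)|\le0.125,\qquad\int_{K\setminus B}(f-\omega1_Z)\le\tfrac32\cdot0.02+R\le0.041 .
\]

Inside $B$, the left side of \eqref{eq:equi} is at most $\int_B(\frac32-f)\le E+\frac32\cdot0.055<0.1$. If $\mu(B_2)<0.1$, then $\omega$ would have average at most $0.12$ on $Z\cap B_2$, a set of measure at least $0.84$. Then \eqref{eq:jensen} with $U=Z$ would give $\cS>0.004$, which is false.

Finally, suppose that \eqref{eq:equi} fails inside $B_1$. We have $|C|\le0.345$ and $|Z\cap(C'\cup B_2)|\ge1.16$. Let $t$ be the average of $\omega$ on the initial segment of $Z$ of measure $0.345$. Let $t'$ be its average on the final segment of measure $1.16$. Then
\[
1.16t'\le0.345t+0.041,\qquad0.678\le v\le0.84t+1.16t' .
\]
These imply $t\ge0.53$ and $t-\sqrt3\,t'\ge0.19$. Now \eqref{eq:jensen} gives $\cS>0.002$, which is again false. This proves \eqref{eq:equi}.

\subsection*{Step 5: conclusion}
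Let $m_i=\mu(i+9K)$ and $n_j=\mu(j+3K)$. By \eqref{eq:equi}, if $i\equiv i'\pmod3$ then $|m_i-m_{i'}|\le n_j$ for every $j$, so that
\[
G(m_i,m_{i'},n_j)=m_im_{i'}-\tfrac14(m_i+m_{i'}-n_j)_+^2 .
\]
For fixed $r,j$ modulo $3$, there are three pairs $(i,i')$ with $i\equiv r\pmod 3$ and $i-i'\equiv cj\pmod9$. On these pairs $m_i+m_{i'}$ has average $2n_r/3$. By Lemma \ref{lem:known}(ii) and Jensen's inequality,
\begin{align*}
T(f)\le\sum_{i-i'\equiv cj\ (9)}G(m_i,m_{i'},n_j)&\le\sum_rn_r^2-\frac34\sum_{r,j}\Big(\frac23n_r-n_j\Big)_+^2\\
&=\frac13\sum_{r,j}G(n_r,n_r,3n_j)\le\gamma_{1,-1,\pm3}(3)N^2 .
\end{align*}
This contradicts $\gamma>\gamma_0$, and completes the proofs of Theorems \ref{thm:3} and \ref{thm:main}.

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

In this section $\gamma=\gamma_{a_1,a_2,a_3}$ and $\gamma(q)=\gamma_{a_1,a_2,a_3}(q)$. All constants depend effectively on the coefficients. We first reduce to dense sets. The reduction follows \cite[Section 4]{GS} and \cite[Section 6]{R}, but here the density does not depend on the accuracy required.

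\begin{lemma}\label{lem:dense}
There is a constant $C_1$ with the following property. For every $\gamma'<\gamma$ there are arbitrarily large sets $S$, contained in an interval of length $C_1|S|$, with $T(S)\ge\gamma'|S|^2$.
\end{lemma}
\begin{proof}
Fix $\varepsilon=10^{-4}$. We may assume that $\gamma'>\gamma-\varepsilon$, and we recall that $\gamma\ge1/12$ by \cite{Aa}. Take a large set $S_0$ with $T(S_0)\ge\frac12(\gamma+\gamma')|S_0|^2$. Choose $S\subset S_0$ to maximize $T(S)-\gamma'|S|^2$. Then $n=|S|$ tends to infinity with $|S_0|$, we have $T(S)\ge\gamma'n^2$, and each element of $S$ occurs in at least $\gamma'(2n-1)$ solutions.

We use the structure theorem \cite[Proposition 3.2]{GS}, as applied in \cite[Lemma 6.1]{R}. It gives a constant $L$ and disjoint sets $A_i\subset S$ with
\[
|A_i|\ge n/L,\qquad|A_i-A_i|\le L|A_i|,\qquad T(S)\le\sum_iT(A_i)+\varepsilon n^2 .
\]
Let $A_1$ be the largest of them. For large $n$ we get $(\gamma-2\varepsilon)n^2\le(\gamma+\varepsilon)n|A_1|$, and so $|S\setminus A_1|\le36\varepsilon n$.

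A given $s\in S$ occurs in at most $6|S\setminus A_1|<\gamma'(2n-1)$ solutions in which another entry lies outside $A_1$. So it occurs in a solution whose other two entries lie in $A_1$. Put $A=A_1\cup\{0\}$ and $l=2D^2$. Then $Ds$ belongs to the iterated sumset $lA-lA$. By the Pl\"unnecke--Ruzsa inequality, $S'=S\cup\{0\}$ satisfies $|S'+S'|\le L'|S'|$ for a constant $L'$.

Let $t=|a_1|+|a_2|+|a_3|$. By \cite[Theorem 1.4]{GR}, $S'$ is Freiman $t$-isomorphic to a subset of an interval of length $(16tL')^{12L'^2}|S'|$. Translate so that $0$ is mapped to $0$. The isomorphism then preserves solutions, and the image of $S$ is the required set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $S$ be as in Lemma \ref{lem:dense}, put $n=|S|$, and normalize $|K|=1$. Define
\[
u_k(x)=D^k\,\#\{s\in S:s\equiv x\ (\mathrm{mod}\ D^k)\}/n .
\]
This is a martingale with mean $1$, and $u_k\le C_1+1$ when $D^k\le n$.

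Fix $k\ge1$ and $q=D^k$. Let $\mathbb E_q$ denote averaging over the classes modulo $q$, and put $\varphi_i=u_k^{(a_i)}$. Then $\mathbb E_q\varphi_i$ is the density of the distribution of $a_iS$ modulo $q$. Applying Lemma \ref{lem:known}(i) to each triple of classes gives
\[
T(S)\le n^2J(\mathbb E_q\varphi_1,\mathbb E_q\varphi_2,\mathbb E_q\varphi_3)+q^2/4 .
\]

On each of its quadratic pieces, $G$ has a Hessian with all eigenvalues at least $-1$. Hence
\[
G(p')\ge G(p)+\nabla G(p)\cdot(p'-p)-\tfrac12|p'-p|^2\qquad(p,p'\in[0,\infty)^3).
\]
Take for $p'$ the values of $\varphi_1,\varphi_2,\varphi_3$ at $s,t,-s-t$, and for $p$ the values of their averages. The linear term has integral zero on each product of two classes modulo $q$. So
\[
J(\mathbb E_q\varphi_1,\mathbb E_q\varphi_2,\mathbb E_q\varphi_3)\le T(u_k)+\tfrac12\sum_i\|\varphi_i-\mathbb E_q\varphi_i\|_2^2 .
\]
Here $T(u_k)\le\gamma(D^k)$. Since $D^{k-1}$ divides $q/|a_i|$,
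\[
\|\varphi_i-\mathbb E_q\varphi_i\|_2^2=|a_i|\,\|u_k-\mathbb E_{q/|a_i|}u_k\|_2^2\le|a_i|\big(\|u_k\|_2^2-\|u_{k-1}\|_2^2\big).
\]
Sum over $k\le k_0$, let $n\to\infty$, and then let $\gamma'\to\gamma$. The right side telescopes, and we obtain
\[
\sum_{k\le k_0}\big(\gamma-\gamma(D^k)\big)\le\tfrac12\big(|a_1|+|a_2|+|a_3|\big)(C_1+1).
\]
The terms are nonnegative by \cite[Lemma 1.5]{R}. They are nonincreasing because a function of period $D^k$ also has period $D^{k+1}$. Both assertions follow.
\end{proof}

\appendix
\section{Proof of Lemmas}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
As $|Z|=2$, we have $\cI=\iint_{x\prec z}W(\omega_x,\omega_z)$, the integral being over $Z^2$. Here, for $t\ge t'>0$,
\[
W(t,t')=\tfrac5{12}(t^2+t'^2)+k_0(t,t')=
\begin{cases}
\frac32tt'-\frac14(t-t')^2&\text{if }t\le\frac32t',\\[2pt]
\frac5{12}(t^2+3t'^2)&\text{if }t\ge\frac32t'.
\end{cases}
\]
In both ranges $W\ge\frac14(t^2+t'^2)+\frac45tt'$. In the first this amounts to $t/t'+t'/t\le12/5$, and in the second to $t^2/6+t'^2\ge\frac45tt'$. Hence $\cI\ge\frac12Q+\frac25v^2$, which gives the bound on $Q$.

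Put $c_1=\frac34-c_0=0.014156\ldots$ and $\alpha=2\pi/\log3$. We claim that
\begin{equation}\label{eq:cos}
W(t,t')\ge2tt'\big(c_0+c_1\cos(\alpha\log(t/t'))\big)+\tfrac17(t-\sqrt3\,t')_+^2 .
\end{equation}
This proves the lemma, because the cosine term integrates to $c_1\big|\int_Z\omega^{1+i\alpha}\big|^2\ge0$.

Suppose first that $t\le\frac32t'$, and let $l=\log(t/t')$. Then \eqref{eq:cos} is equivalent to
\[
\sinh(l/2)\le2\sqrt{c_1}\,\sin(\alpha l/2).
\]
On $0\le l\le\log\frac32$ the left side is convex and the right side is concave. Both vanish at $0$, and at $\log\frac32$ their values are $0.204\ldots$ and $0.218\ldots$ respectively. So the inequality holds.

Suppose now that $t\ge\frac32t'$, and let $l=\log(t/(\sqrt3\,t'))$. Then
\[
W=2(c_0-c_1)tt'+\tfrac5{12}(t-\sqrt3\,t')^2 .
\]
The cosine in \eqref{eq:cos} equals $-\cos\alpha l\le-1+\alpha^2l^2/2$. Moreover
\[
l^2\le4\sinh^2(l/2)=\frac{(t-\sqrt3\,t')^2}{\sqrt3\,tt'} .
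\]
So \eqref{eq:cos} follows from $\frac5{12}-c_1\alpha^2/\sqrt3=0.149\ldots>\frac17$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lambda}]
For $n\ge p+p'$ the left side is constant in $n$ and the right side is nondecreasing. So assume that $n\le p+p'$. The bracket then equals $2G+n^2/2$, and the claim becomes
\[
\lambda(G+n^2/4)\le\lambda^2pp'+n^2/4 .
\]
If $n\ge2\sqrt{pp'}$, this follows from $G\le pp'\le n^2/4$.

Otherwise, note that $G+n^2/4$ is convex in $n$ on $[0,p+p']$, because $h$ is concave in its second variable. It vanishes at $n=0$ and is at most $2pp'$ at $n=2\sqrt{pp'}$. Hence $G+n^2/4\le n\sqrt{pp'}$ for $n\le2\sqrt{pp'}$, and the AM--GM inequality finishes the proof.
\end{proof}

\begin{thebibliography}{9}
\bibitem{Aa} J. Aaronson, \emph{Maximising the number of solutions to a linear equation in a set of integers}, Bull. Lond. Math. Soc. 51 (2019); arXiv:1801.07135.
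\bibitem{Fo} J. J. F. Fournier, \emph{Sharpness in Young's inequality for convolution}, Pacific J. Math. 72 (1977), 383--397.
\bibitem{GR} B. Green and I. Z. Ruzsa, \emph{Sets with small sumset and rectification}, Bull. London Math. Soc. 38 (2006), 43--52.
\bibitem{GS} B. Green and O. Sisask, \emph{On the maximal number of 3-term arithmetic progressions in subsets of $\Z/p\Z$}, Bull. Lond. Math. Soc. 40 (2008), 945--955.
\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, Cambridge University Press, 1952.
\bibitem{Ko} S. Korsky, \emph{Affine copies of three-point patterns in sets of integers}, arXiv:2609.02308.
\bibitem{Lev} V. F. Lev, \emph{On the number of solutions of a linear equation over finite sets}, J. Combin. Theory Ser. A 83 (1998), 251--267.
\bibitem{LP} V. F. Lev and R. Pinchasi, \emph{Solving $a\pm b=2c$ in elements of finite sets}, Acta Arith. 163 (2014), 127--140.
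\bibitem{R} \v Z. Ran\dj elovi\'c, X. Shao, M. W. Xu, S. Zhang and Y. Zhou, \emph{Maximising the number of solutions to linear equations}, arXiv:2609.06975.
\end{thebibliography}
\end{document}
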